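\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eps}{\mathcal{E}}
\newcommand{\vrad}{\operatorname{vrad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal $M$-estimates for symmetric convex bodies\\ and for $L_q$-centroid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mean-norm of a centrally-symmetric convex body $K\supseteq rB_2^n$ satisfies
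\[
\sqrt n\,M(K)\ls C\sum_{k=1}^n\frac1{\sqrt k}\min\Big(\frac1r,\ \log\Big(e+\frac nk\Big)\frac1{v_k^-(K)}\Big),
\]
where $v_k^-(K)$ is the least volume-radius of a $k$-dimensional projection of $K$. This removes a factor $n/k$ from a theorem of Giannopoulos and E.~Milman, and we show that the remaining logarithm is of optimal order. The main step is a version of the Milman--Pisier volume number theorem with no $K$-convexity constant. We also show that for every isotropic log-concave probability measure $\mu$ on $\R^n$ and every $q\gr2$,
\[
M(Z_q(\mu))\ls C\max\Big(\frac1{\sqrt q},\sqrt{\frac{\log(e+n)}n}\Big),
\]
and that the cube attains this bound for all $q$ and $n$.
\end{abstract}

\section{Introduction}

Let $K$ be a centrally-symmetric convex body in $\R^n$, with norm $\|\cdot\|_K$, support function $h_K$ and polar body $K^\circ$. Its mean-norm and mean-width are
\[
M(K)=\int_{S^{n-1}}\|x\|_K\,d\sigma(x)\quad\text{and}\quad M^*(K)=\int_{S^{n-1}}h_K(x)\,d\sigma(x)=M(K^\circ),
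\]
where $\sigma$ is the uniform probability measure on the sphere. For a $k$-dimensional convex set $A$ put $\vrad(A)=(|A|/|B_2^k|)^{1/k}$. The inequalities of Jensen and Urysohn give
\begin{equation}\label{eq:urysohn}
M(K)^{-1}\ls\vrad(K)\ls M^*(K).
\end{equation}
We are concerned with estimates in the opposite direction. These must involve volumes in all dimensions, and so for $1\ls k\ls n$ we set
\[
v_k(K)=\max_E\vrad(P_EK),\qquad v_k^-(K)=\min_E\vrad(P_EK),\qquad w_k(K)=\max_E\vrad(K\cap E).
\]
Here $E$ runs over the Grassmannian $G_{n,k}$ and $P_E$ is the orthogonal projection. The letters $c,C,C',\dots$ stand for positive universal constants, and $a\simeq b$ means $ca\ls b\ls Ca$.

Giannopoulos and E.~Milman \cite{GM} proved that if $K\supseteq rB_2^n$, then
\begin{equation}\label{eq:GM}
\sqrt n\,M(K)\ls C\sum_{k=1}^n\frac1{\sqrt k}\min\Big(\frac1r,\ \frac nk\log\Big(e+\frac nk\Big)\frac1{v_k^-(K)}\Big).
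\end{equation}
They applied this to the $L_q$-centroid bodies of an isotropic log-concave probability measure $\mu$ (see Section~\ref{sec:prelim2} for the definitions) and obtained
\begin{equation}\label{eq:GMZq}
M(Z_q(\mu))\ls C\frac{\sqrt{\log q}}{\sqrt[4]q}\qquad\text{for }2\ls q\ls(n\log n)^{2/5}.
\end{equation}
They deduced that $M(K)\ls C\log^{2/5}(e+n)/(n^{1/10}L_K)$ for a symmetric isotropic body $K$ of volume $1$, and they asked for an extension of the range in \eqref{eq:GMZq}.

The question for isotropic bodies has since been settled. Klartag and Lehec \cite{KL} proved that the isotropic constant $L_K$ is bounded. A theorem of Bizeul and Klartag \cite{BK}, together with the third-moment bound of Letwin \cite{Let} (which builds on work of Chen and Klartag \cite{CK}), gives the optimal estimate
\begin{equation}\label{eq:BK}
M(K)\ls C\sqrt{\log(e+n)/n};
\end{equation}
see Bizeul \cite{Biz}. Brazitikos and Pandis \cite{BP} derived a bound weaker by a factor $\sqrt{\log n}$ from the slicing theorem alone, and Paouris and Pathak \cite{PP} obtained optimal estimates in a different position. All these results concern special positions, whereas \eqref{eq:GM} holds in every position. Our first theorem gives the optimal form of \eqref{eq:GM}.

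\begin{theorem}\label{thm:main}
Let $K$ be a centrally-symmetric convex body in $\R^n$ with $K\supseteq rB_2^n$. Then
\begin{equation}\label{eq:main}
\sqrt n\,M(K)\ls C\sum_{k=1}^n\frac1{\sqrt k}\min\Big(\frac1r,\ \log\Big(e+\frac nk\Big)\frac1{v_k^-(K)}\Big).
\end{equation}
Conversely, for every $n$ there is a centrally-symmetric convex body $K$ in $\R^n$ with
\begin{equation}\label{eq:converse}
\sqrt n\,M(K)\gr c\log(e+n)\sum_{k=1}^n\frac1{\sqrt k\,v_k^-(K)}.
\end{equation}
\end{theorem}

The upper bound combines two independent statements. The first contains no logarithm.

\begin{theorem}\label{thm:proj}
For every centrally-symmetric convex body $K$ in $\R^n$,
\[
\sqrt n\,M^*(K)\ls C\sum_{k=1}^n\frac{v_k(K)}{\sqrt k}.
\]
\end{theorem}

V.~Milman and Pisier (\cite{MP}, \cite[Chapter 9]{Pis}; see also \cite[Theorem 1.5]{EM}) proved this with an additional factor in the $k$-th term, namely the largest $K$-convexity constant of a $k$-dimensional projection of $K$, which can be of order $\log k$. Since $v_k(K)$ is at most twice the $k$-th entropy number of $K$, Theorem~\ref{thm:proj} also implies Dudley's entropy bound. The second statement compares projections with sections.

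\begin{theorem}\label{thm:lift}
For every centrally-symmetric convex body $K$ in $\R^n$ and $1\ls k\ls n$,
\[
w_k(K)\ls v_k(K)\ls C\log\Big(e+\frac nk\Big)w_k(K).
\]
\end{theorem}

The proof of \eqref{eq:GM} rests on the existence of a section of codimension $2k$ with circumradius at most $C\frac nk\log(e+\frac nk)w_k(K)$; the same bound with $v_k(K)$ is due to V.~Milman and Pisier. We improve both.

\begin{theorem}\label{thm:diam}
Let $K$ be a centrally-symmetric convex body in $\R^n$ and $1\ls k<n/2$. There is $F\in G_{n,n-2k}$ such that the circumradius of $K\cap F$ is at most
\[
C\min\Big(\sqrt k,\sqrt{\frac nk}\Big)v_k(K)\ls C'\sqrt{\frac nk}\,\log\Big(e+\frac nk\Big)w_k(K).
\]
The first bound is optimal, up to the value of $C$, for all $k\ls n/4$.
\end{theorem}

We turn to centroid bodies. The Gaussian comparison theorem of \cite{BK} (see \cite[Theorem 1.2]{Biz}) and a moment bound of Lata{\l}a and Nayar \cite{LN} imply $M(Z_q(\mu))\ls C\sqrt{\log(e+n)/q}$ for $q\ls n$. This is the best estimate we can extract from the literature for the full range, and it is sharp only when $q\simeq n$. The next theorem determines the worst case for every $q$.

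\begin{theorem}\label{thm:Zq}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$ and let $q\gr2$. Then
\begin{equation}\label{eq:Zq}
M(Z_q(\mu))\ls C\max\Big(\frac1{\sqrt q},\sqrt{\frac{\log(e+n)}n}\Big).
\end{equation}
Moreover, for $1\ls k\ls n/2$ there is $F\in G_{n,n-k}$ such that
\begin{equation}\label{eq:Rkq}
P_F(Z_q(\mu))\supseteq\frac c{R_{k,q}}P_F(B_2^n),\qquad R_{k,q}:=\min\Big(1,\sqrt{\frac n{qk}+\frac{\log(e+n/k)}k}\Big).
\end{equation}
For the uniform measure on the isotropic cube, both estimates are sharp up to constants for all $n,q,k$.
\end{theorem}

Paouris \cite{Pao} showed that $\vrad(Z_q(\mu))\ls C\sqrt q$ for $q\ls n$. Together with \eqref{eq:urysohn} and \eqref{eq:Zq}, this shows that for \emph{every} isotropic log-concave $\mu$,
\[
2\ls q\ls n/\log(e+n)\quad\Longrightarrow\quad M(Z_q(\mu))\simeq1/\sqrt q.
\]
In particular, for symmetric $K$ the bound \eqref{eq:BK} already holds for the centroid body of order $n/\log n$, which is contained in $K$.

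Theorem~\ref{thm:proj} is proved by running the heat flow on the nearest-point map of $K$. The starting point is an integral formula for the Gaussian width due to Pathak and Zhivotovskiy \cite{PZ}. Theorem~\ref{thm:lift} combines the classical use of $K$-convexity for lifting Gaussian vectors with Pisier's regular $M$-ellipsoids. The example behind \eqref{eq:converse} is inspired by Bourgain's space with extremal $K$-convexity constant \cite{Bou}. For Theorem~\ref{thm:Zq} we follow Eldan and Lehec \cite{EL} and Bizeul and Klartag \cite{BK} in comparing the barycenter process of stochastic localization with Brownian motion. The additional ingredient is that the $Z_q$-norm of the barycenter is controlled by the relative entropy accumulated by the process.

\section{Background from the local theory}\label{sec:prelim1}

We write $B_E=B_2^n\cap E$ and $S_E=S^{n-1}\cap E$. Let $G$ be a standard Gaussian vector in $\R^n$, and for a compact convex set $A$ put $\ell^*(A)=\E h_A(G)$. This quantity does not depend on the ambient space, and $\ell^*(K)\simeq\sqrt n\,M^*(K)$. The following facts can be found in \cite{AGM,Pis}.

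The Blaschke--Santal\'o and Bourgain--Milman inequalities give
\begin{equation}\label{eq:BS}
c\ls v_k^-(K)\,w_k(K^\circ)\ls1.
\end{equation}
By the Alexandrov inequalities, $k\mapsto v_k(K)$ is non-increasing, and $v_1(K)$ is the circumradius of $K$. Also $v_k(TK)\ls v_k(K)$ for every linear contraction $T$, because $P_ET$ is the composition of a rank $k$ orthogonal projection with a contraction. The formulas of Steiner and Kubota imply that for a convex body $A\subset\R^k$ and $t>0$,
\begin{equation}\label{eq:steiner}
\vrad(A+tB_2^k)^k\ls t^k+\sum_{j=1}^k\binom kj v_j(A)^jt^{k-j}.
\end{equation}

The Gelfand number $c_k(K)$ is the least circumradius of a central section of $K$ of codimension $k$. The low-$M^*$ estimate, in the form due to Pajor and Tomczak-Jaegermann \cite{PT}, states that $c_k(K)\ls C\ell^*(K)/\sqrt k$. If a section of $K\cap\varepsilon B_2^n$ has circumradius less than $\varepsilon$, then it coincides with the corresponding section of $K$. Hence there is a universal $\kappa>0$ such that
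\begin{equation}\label{eq:lowM}
\ell^*(K\cap\varepsilon B_2^n)\ls\kappa\varepsilon\sqrt k\quad\Longrightarrow\quad c_k(K)\ls\varepsilon.
\end{equation}

We use two theorems of Pisier. Let $N(A,B)$ be the least number of translates of $B$ that cover $A$. First, for every centrally-symmetric convex body $K$ in $\R^n$ there is an ellipsoid $\Eps$ such that
\begin{equation}\label{eq:regular}
\max\{N(K,t\Eps),N(\Eps,tK)\}\ls e^{Cn/t}\qquad\text{for all }t\gr1
\end{equation}
(see \cite[Chapter 7]{Pis}). Second, let $L$ be a centrally-symmetric convex body at Banach--Mazur distance at most $d$ from $B_2^n$, let $Z$ be a standard Gaussian vector in $\R^k$, and let $\phi:\R^k\to L$ be measurable. Then the linear map $Dz=\E[\ip Zz\phi(Z)]$ satisfies
\begin{equation}\label{eq:Kconv}
\E\|DZ\|_L\ls C\log(1+d)
\end{equation}
(see \cite[Theorem 2.5]{Pis}).

\section{Mean-width estimates from volumes of projections}\label{sec:proj}

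In this section we prove Theorem~\ref{thm:proj}. Let $\Pi:\R^n\to K$ be the nearest-point map. It is odd and $1$-Lipschitz, and it is the gradient of the convex function $\frac12|x|^2-\frac12\operatorname{dist}(x,K)^2$. Therefore, for $x\in\R^n$ and $s>0$, the matrix
\[
J(x,s)=\E\,\nabla\Pi(x+sG)
\]
is symmetric and satisfies $0\ls J(x,s)\ls I$. Put $H(s)=\sup_x\|J(x,s)\|_{\HS}^2$.

\begin{lemma}\label{lem:heat}
We have $\ell^*(K)\ls\int_0^\infty H(s)\,ds$.
\end{lemma}

\begin{proof}
Fix $g\in\R^n$ and consider $\max_{y\in K}\big(\ip gy-|y|^2/(2t)\big)$ as a function of $t>0$. It tends to $0$ as $t\to0$ and to $h_K(g)$ as $t\to\infty$. The unique maximizer is $\Pi(tg)$, so the derivative equals $|\Pi(tg)|^2/(2t^2)$. This gives the formula of \cite{PZ},
\begin{equation}\label{eq:PZ}
\ell^*(K)=\int_0^\infty\E|\Pi(tG)|^2\,\frac{dt}{2t^2}.
\end{equation}
Let $(W_u)$ be a standard Brownian motion in $\R^n$. The martingale $\E[\Pi(W_{t^2})\mid W_u]$, $0\ls u\ls t^2$, starts at $0$ because $\Pi$ is odd. Its differential is $J(W_u,\sqrt{t^2-u})\,dW_u$. By It\^o's isometry,
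\[
\E|\Pi(tG)|^2\ls\int_0^{t^2}H(\sqrt{t^2-u})\,du=\int_0^t2sH(s)\,ds.
\]
Insert this in \eqref{eq:PZ} and change the order of integration.
\end{proof}

The next lemma shows that large eigenvalues of $J$ force a projection of large volume. The exponent $3/2$ is not important; any exponent smaller than $2$ would do.

\begin{lemma}\label{lem:eigen}
Let $\beta$ be the $k$-th largest eigenvalue of $J=J(x,s)$, and let $m=\lceil k/2\rceil$. Then
\[
s\,\beta^{3/2}\sqrt k\ls160\,v_m(K).
\]
\end{lemma}

\begin{proof}
Assume $\beta>0$. Let $E$ be spanned by $k$ orthonormal eigenvectors corresponding to the $k$ largest eigenvalues. Then $S=\beta(J|_E)^{-1}$ is a contraction of $E$, so $A_0=s^{-1}SP_EK$ satisfies $v_m(A_0)\ls v_m(K)/s$. Let $\phi$ be the odd part of the map
\[
E\ni z\longmapsto s^{-1}SP_E\,\E\,\Pi(x+sz+sP_{E^\perp}G).
\]
The map $\phi$ is $1$-Lipschitz, and it takes values in $A_0$ since $A_0$ is convex and symmetric. If $Z$ is a standard Gaussian vector in $E$, then
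\[
\E\nabla\phi(Z)=SJ|_E=\beta I_E,\qquad\E|\phi(Z)|^2\ls\E|Z|^2=k.
\]
Thus the Hermite expansion of $\phi$ has the form $\phi(z)=\beta z+\phi_3(z)+\phi_5(z)+\cdots$.

Put $\delta=1/400$ and $\rho=\sqrt{\delta\beta}$, and apply the Ornstein--Uhlenbeck operator:
\[
\psi(z):=\rho^{-1}\E\,\phi\big(\rho z+\sqrt{1-\rho^2}\,Z\big)=\beta z+\rho^2\phi_3(z)+\rho^4\phi_5(z)+\cdots.
\]
Then $\psi$ takes values in $\rho^{-1}A_0$, and $\E|\psi(Z)-\beta Z|^2\ls\rho^4k=\delta^2\beta^2k$. By Markov's inequality, with probability at least $1/2$ we have both $|Z|\ls2\sqrt k$ and $|\psi(Z)-\beta Z|\ls2\delta\beta\sqrt k$. On this event,
\[
\frac Z{\sqrt k}\in A+2\delta B_E,\qquad\text{where }A:=\Big(\frac1{\rho\beta\sqrt k}A_0\Big)\cap3B_E.
\]
The density of $Z/\sqrt k$ is at most $(k/2\pi)^{k/2}$, and $|B_2^k|\ls(2\pi e/k)^{k/2}$. Therefore
\[
\vrad(A+2\delta B_E)^k\gr\tfrac12e^{-k/2}\gr4^{-k}.
\]
Now apply \eqref{eq:steiner} with $t=2\delta$. For $j<m$ we have $v_j(A)^jt^{k-j}\ls3^j(2\delta)^{k-j}\ls(6\delta)^{k/2}$, and the term $t^k$ obeys the same bound. For $j\gr m$ we use $v_j(A)\ls v_m(A)$ and $t\ls\sqrt{6\delta}$. We get
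\[
4^{-k}\ls2^k\max\big(\sqrt{6\delta},v_m(A)\big)^k.
\]
Since $\sqrt{6\delta}<1/8$, it follows that $1/8\ls v_m(A)\ls v_m(K)/(s\rho\beta\sqrt k)$. As $\rho=\sqrt\beta/20$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Put $a_k=160\,v_{\lceil k/2\rceil}(K)/\sqrt k$. By Lemma~\ref{lem:eigen} and $0\ls J\ls I$,
\[
H(s)\ls\sum_{k=1}^n\min\big(1,(a_k/s)^{4/3}\big).
\]
The $k$-th term has integral $4a_k$ over $(0,\infty)$. Hence Lemma~\ref{lem:heat} gives
\[
\ell^*(K)\ls4\sum_{k=1}^na_k\ls C\sum_{m=1}^n\frac{v_m(K)}{\sqrt m}.\qedhere
\]
\end{proof}

\section{From projections to sections}\label{sec:lift}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The first inequality is obvious. For the second, we begin by replacing $K$ with a body that is close to an ellipsoid. By \eqref{eq:regular} there are an ellipsoid $\Eps$ and $\rho=Cn/k\gr1$ such that $N(K,\rho\Eps)\ls2^k$ and $N(\rho^{-1}\Eps,K)\ls2^k$. Set
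\[
L=(K\cap\rho\Eps)+\rho^{-1}\Eps,\qquad\text{so that}\quad\rho^{-1}\Eps\subseteq L\subseteq2\rho\Eps.
\]
Each set $K\cap(x+\rho\Eps)$ lies in a translate of $2(K\cap\rho\Eps)$, so $N(K,2L)\ls2^k$. Since $L\subseteq K+\rho^{-1}\Eps$, we also have $N(L,2K)\ls2^k$. By Brunn's theorem, the largest of a family of parallel sections of $2K$ is the central one. Consequently,
\begin{equation}\label{eq:KL}
v_k(K)\ls4v_k(L)\qquad\text{and}\qquad w_k(L)\ls4w_k(K).
\end{equation}

Choose $E\in G_{n,k}$ with $\vrad(P_EL)=v_k(L)$, and identify $E$ with $\R^k$. Let $Z$ be a standard Gaussian vector in $E$, with density $\gamma$. Let $\psi:E\to P_EL$ be the Knothe map from the law of $Z$ to the uniform measure on $P_EL$. Thus $\psi_i$ depends only on $z_1,\dots,z_i$, is increasing and $C^1$ in $z_i$, and $\prod_i\partial_i\psi_i=|P_EL|\,\gamma$. The matrix $D_0=(\E[\psi_i(Z)Z_j])_{i,j}$ is triangular, and integration by parts shows that its diagonal entries are $\E\,\partial_i\psi_i(Z)$. By H\"older's inequality,
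\[
(\det D_0)^{1/k}\gr\E\prod_{i=1}^k(\partial_i\psi_i(Z))^{1/k}=|P_EL|^{1/k}\,\E\,\gamma(Z)^{1/k}\gr\frac{|P_EL|^{1/k}}{\sqrt{2\pi e}}.
\]

Let $\phi(z)$ be the point of least Euclidean norm in $\{y\in L:P_Ey=\psi(z)\}$, and define $D:E\to\R^n$ by $Dz=\E[\ip Zz\phi(Z)]$. Then $P_ED=D_0$. Hence $F=D(E)$ has dimension $k$, and the Jacobian of $D:E\to F$ is at least $\det D_0$. By \eqref{eq:Kconv}, $\E\|DZ\|_L\ls\Lambda:=C\log(1+2\rho^2)$. So $DZ\in2\Lambda(L\cap F)$ with probability at least $1/2$. The density of $DZ$ on $F$ is at most $(2\pi)^{-k/2}/\det D_0$, and therefore
\[
(2\Lambda)^k|L\cap F|\gr\tfrac12(2\pi)^{k/2}\det D_0\gr\tfrac12e^{-k/2}|P_EL|.
\]
Thus $v_k(L)\ls C\Lambda w_k(L)$. Since $\Lambda\simeq\log(e+n/k)$, the result follows from \eqref{eq:KL}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Since $K^\circ\subseteq r^{-1}B_2^n$, Theorem~\ref{thm:lift} and \eqref{eq:BS} give
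\[
v_k(K^\circ)\ls\min\Big(\frac1r,\ C\log\Big(e+\frac nk\Big)\frac1{v_k^-(K)}\Big).
\]
Apply Theorem~\ref{thm:proj} to $K^\circ$.
\end{proof}

\subsection{The logarithm is necessary}

By \eqref{eq:BS}, the polar of the following body satisfies \eqref{eq:converse} when $n$ is large. For bounded $n$ one may take the Euclidean ball. This completes the proof of Theorem~\ref{thm:main}, and it shows that the logarithm in Theorem~\ref{thm:lift} cannot be improved either.

\begin{proposition}\label{prop:example}
Let $n$ be large and $k=\lfloor n^{1/7}\rfloor$. There is a centrally-symmetric convex body $K$ in $\R^n$ such that
\[
v_k(K)\gr\frac12,\qquad\ell^*(K)\gr c\sqrt k,\qquad w_k(K)\ls\frac C{\log n},\qquad\sum_{m=1}^n\frac{w_m(K)}{\sqrt m}\ls\frac{C\sqrt k}{\log n}.
\]
\end{proposition}

\begin{proof}
\emph{The construction.} Put $d=\log k\simeq\log n$ and
\[
f(t)=\sin(dt)-dt=\sum_{j\gr3}b_jt^j.
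\]
Then $\sum|b_j|\ls e^d=k$, $|f(t)|\ls d^3|t|^3$ and $|f'|\ls2d$. As in Krivine's proof of Grothendieck's inequality \cite{Kri}, for $y,z\in S^{k-1}$ the number $f(\ip yz)$ is the inner product of the vectors
\[
\big(\sqrt{|b_j|}\,y^{\otimes j}\big)_j\qquad\text{and}\qquad\big(\operatorname{sgn}(b_j)\sqrt{|b_j|}\,z^{\otimes j}\big)_j,
\]
both of norm at most $\sqrt k$.

Let $\mathcal N$ be a $k^{-2}$-net in $S^{k-1}$ with at most $(3k^2)^k$ points. The Johnson--Lindenstrauss lemma \cite{JL} maps any $N$ vectors of norm at most $1$ in a Hilbert space to a Euclidean space of dimension $C\varepsilon^{-2}\log N$, changing inner products by at most $\varepsilon$. We apply it with $\varepsilon=k^{-2}$ to the above vectors divided by $\sqrt k$, for $y,z\in\mathcal N$. The required dimension is $Ck^5\log k\ls n-k$. We obtain $\xi,\zeta:\mathcal N\to\R^{n-k}$ with $|\ip{\xi(y)}{\zeta(z)}-f(\ip yz)|\ls1/k$. Extend $\zeta$ measurably to $S^{k-1}$ by taking its value at a nearest point of $\mathcal N$. Then
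\begin{equation}\label{eq:kernel}
|\ip{\xi(y)}{\zeta(z)}-f(\ip yz)|\ls2/k\qquad(y\in\mathcal N,\ z\in S^{k-1}).
\end{equation}
After multiplying $\xi$ and dividing $\zeta$ by the same small number, we may assume that $|\xi(y)|\ls1/n$ for all $y$. Choose $0<\delta\ls1/n$ with $\delta\max|\zeta|\ls2/k$, and define
\[
K=\operatorname{conv}\Big(\{\pm(y,\xi(y)):y\in\mathcal N\}\cup\big(\{0\}\times\delta B_2^{n-k}\big)\Big)\subset\R^k\times\R^{n-k}.
\]
Write $x=(x',x'')$ for points of $\R^n$, and let $Px=x'$. Since $PK\supseteq\frac12B_2^k$, the first two assertions hold.

\emph{The sections.} For all $x\in K$, $z\in S^{k-1}$ and $F\in G_{k,j}$ we have
\begin{equation}\label{eq:two}
|d\ip{x'}z+\ip{x''}{\zeta(z)}|\ls2,\qquad\int_{S_F}|\ip{x''}{\zeta(u)}|\,d\sigma(u)\ls\frac{Cd^3}{j^{3/2}}+\frac2k.
\end{equation}
Indeed, both left-hand sides are convex in $x$, so it suffices to check the generators of $K$. For $x=\pm(y,\xi(y))$ use \eqref{eq:kernel}, $|\sin|\ls1$ and $\int_{S_F}|\ip yu|^3d\sigma(u)\ls Cj^{-3/2}$. For the other generators use the choice of $\delta$.

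Let $d^6\ls m\ls2k$ and $E\in G_{n,m}$. Take an Auerbach basis $x_1,\dots,x_m\in K\cap E$, so that every point of $K\cap E$ has the form $\sum t_ix_i$ with $|t_i|\ls1$. By the first inequality in \eqref{eq:two},
\[
d\,h_{P(K\cap E)}(z)\ls2+\sum_{i=1}^m|\ip{x_i''}{\zeta(z)}|.
\]
Choose $F\subseteq\R^k$ containing $P(E)$, of dimension $j=\min(m,k)\gr m/2$. Integrating over $S_F$ and using the second inequality in \eqref{eq:two}, we find
\[
d\int_{S_F}h_{P(K\cap E)}\,d\sigma\ls2+\frac{Cd^3}{\sqrt m}+\frac{2m}k\ls C'.
\]
Since $|x''|\ls1/n$ on $K$, it follows that $\ell^*(K\cap E)\ls\ell^*(P(K\cap E))+n^{-1/2}\ls C\sqrt m/d$. Urysohn's inequality in $E$ now gives
\[
w_m(K)\ls C/d\qquad(d^6\ls m\ls2k).
\]
For the remaining $m$, note that $K$ lies in an ellipsoid with $k$ semi-axes equal to $\sqrt2$ and $n-k$ semi-axes equal to $\sqrt2/n$. Hence $w_m(K)\ls\sqrt2$ for all $m$, and $w_m(K)\ls\sqrt{2/n}$ for $m>2k$. Altogether,
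\[
\sum_{m=1}^n\frac{w_m(K)}{\sqrt m}\ls C\Big(d^3+\frac{\sqrt k}d+1\Big)\ls\frac{C'\sqrt k}d.\qedhere
\]
\end{proof}

\section{Diameters of sections}\label{sec:diam}

The lower bounds here and in Section~\ref{sec:Zq} rely on the following observation.

\begin{lemma}\label{lem:lower}
For $t>0$ and $1\ls k\ls n/2$, we have $c_k(B_1^n+tB_2^n)\gr\frac1{\sqrt2}\min(1,t\sqrt{n/k})$.
\end{lemma}

\begin{proof}
If $F$ has codimension $k$, then some standard basis vector $e_i$ satisfies $|P_{F^\perp}e_i|^2\ls k/n$. The vector $P_Fe_i=e_i-P_{F^\perp}e_i$ has length at least $1/\sqrt2$ and lies in $B_1^n+\sqrt{k/n}\,B_2^n$. Multiply it by $\min(1,t\sqrt{n/k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Write $v=v_k(K)$ and $\omega_j=|B_2^j|$. Choose $E\in G_{n,k}$ with $\vrad(P_EK)=v$, and put $L=K\cap E^\perp$. Let $F\subseteq E^\perp$ have dimension $j$, and let $A=P_{E\oplus F}K$. Then $P_EA=P_EK$, $A\cap F\supseteq P_FL$ and $\vrad(A)\ls v$. The Rogers--Shephard inequality $|P_EA|\,|A\cap F|\ls\binom{k+j}j|A|$ (see \cite{AGM}) therefore gives
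\[
v_j(L)^j\ls\binom{k+j}j\frac{\omega_{k+j}}{\omega_k\omega_j}\,v^j.
\]
For $j=1$ this says that $L$ has circumradius at most $C\sqrt k\,v$. Thus $c_{2k}(K)\ls C\sqrt k\,v$.

For general $j$, the bound $\omega_{k+j}\ls\omega_k\omega_j$ gives $v_j(L)\ls e(1+k/j)v$. Let $\varepsilon>0$ and $\delta\in(0,1)$, and apply Theorem~\ref{thm:proj} to $L\cap\varepsilon B_2^n$ in the space $E^\perp$. We bound $v_j$ by $\varepsilon$ for $j\ls\delta k$, and by $2ev/\delta$ for $j>\delta k$. This yields
\[
\ell^*(L\cap\varepsilon B_2^n)\ls C\varepsilon\sqrt{\delta k}+C\delta^{-1}\sqrt n\,v.
\]
Fix $\delta$ with $C\sqrt\delta\ls\kappa/2$, and take $\varepsilon=C'\sqrt{n/k}\,v$ with $C'$ large enough. By \eqref{eq:lowM}, $c_{2k}(K)\ls c_k(L)\ls\varepsilon$. This proves the first bound, and the second follows from Theorem~\ref{thm:lift}.

For optimality, let $k\ls n/4$ and $K=B_1^n+k^{-1/2}B_2^n$. By Vaaler's theorem \cite{Vaa}, all $j$-dimensional central sections of $[-1,1]^n$ have volume at least $2^j$. The Blaschke--Santal\'o inequality then gives $v_j(B_1^n)\ls C/\sqrt j$. Since $(k/j)^j\ls e^k$, inequality \eqref{eq:steiner} yields $v_k(K)\ls C/\sqrt k$. On the other hand, $c_{2k}(K)\gr c\min(1,\sqrt n/k)$ by Lemma~\ref{lem:lower}.
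\end{proof}

\section{Background on log-concave measures}\label{sec:prelim2}

A probability measure $\mu$ on $\R^n$ with a log-concave density is \emph{isotropic} if it is centered and has identity covariance matrix. A convex body $K$ of volume $1$ is isotropic, with isotropic constant $L_K$, if the uniform measure on $K/L_K$ is isotropic. The $L_q$-centroid body of $\mu$ is defined by
\[
h_{Z_q(\mu)}(y)=\Big(\int|\ip xy|^q\,d\mu(x)\Big)^{1/q}.
\]
For $2\ls q\ls p$ and isotropic log-concave $\mu$, one has (see \cite{BGVV})
\begin{equation}\label{eq:borell}
B_2^n\subseteq Z_q(\mu)\subseteq Z_p(\mu)\subseteq C\frac pqZ_q(\mu).
\end{equation}

We need one recent result, due to Letwin \cite{Let}; a proof is also given in \cite[Appendix A]{Biz}. If $Y$ is an isotropic log-concave random vector and $\theta\in S^{n-1}$, then $\|\E[\ip Y\theta\,Y\otimes Y]\|_{\HS}^2\ls8$. Equivalently, the symmetric matrices $T_i=\E[Y_i\,Y\otimes Y]$ satisfy
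\begin{equation}\label{eq:letwin}
\sum_{i=1}^nT_i^2\ls8I.
\end{equation}
With an unspecified constant, this also follows from the solution of the Kannan--Lov\'asz--Simonovits conjecture; see \cite{BKL}.

Finally, we recall Eldan's stochastic localization \cite{Eld}. Let $\mu$ be isotropic, log-concave and compactly supported. Let $\mu_t$ be the probability measure whose density $F_t(x)$ with respect to $\mu$ is proportional to $\exp(\ip{\theta_t}x-\frac12\ip{Q_tx}x)$, and let $a_t$ and $A_t$ be its barycenter and covariance matrix. Here $\theta_0=0$, $Q_0=0$, and
\[
d\theta_t=A_t^{-1/2}dW_t+A_t^{-1}a_t\,dt,\qquad dQ_t=A_t^{-1}dt,
\]
with $(W_t)$ a standard Brownian motion. The solution exists for all times (see also the proof of Lemma~\ref{lem:cov}), each $\mu_t$ is log-concave, and
\begin{equation}\label{eq:SL}
\begin{gathered}
dF_t(x)=F_t(x)\ip{x-a_t}{A_t^{-1/2}dW_t},\qquad da_t=A_t^{1/2}dW_t,\\
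dA_t=\sum_{i=1}^nA_t^{1/2}T_{i,t}A_t^{1/2}\,dW_{i,t}-A_t\,dt.
\end{gathered}
\end{equation}
The $T_{i,t}$ are the matrices in \eqref{eq:letwin} for $Y=A_t^{-1/2}(X-a_t)$, where $X$ has law $\mu_t$.

\section{$M$-estimates for $L_q$-centroid bodies}\label{sec:Zq}

Both upper bounds in Theorem~\ref{thm:Zq} follow from one estimate.

\begin{proposition}\label{prop:local}
For every isotropic log-concave probability measure $\mu$ on $\R^n$, $q\gr2$ and $\varepsilon>0$,
\[
\ell^*\big(Z_q(\mu)^\circ\cap\varepsilon B_2^n\big)\ls C\sqrt{\frac nq+\log(e+n\varepsilon^2)}.
\]
\end{proposition}

We may assume that $\mu$ is compactly supported. Indeed, if we condition $\mu$ on a large ball and return to isotropic position, the resulting centroid bodies converge to $Z_q(\mu)$ as the radius grows. The first lemma bounds the barycenter process from above.

\begin{lemma}\label{lem:ent}
For all $t\gr0$, we have $\E\|a_t\|_{Z_q(\mu)}\ls C(1+nt/q)$.
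\end{lemma}

\begin{proof}
Let $y\in Z_q(\mu)^\circ$. By \eqref{eq:borell}, the $j$-th absolute moment of $\ip\cdot y$ is at most $1$ for $j\ls q$, and at most $(Cj/q)^j$ for $j>q$. Expanding the exponential, we find for a small universal $c>0$ that
\[
\int e^{cq\ip xy}d\mu(x)\ls e^{cq}+\sum_{j\gr1}(cCe)^j\ls e^{cq}+1.
\]
Let $\Ent_t=\int F_t\log F_t\,d\mu\gr0$. The Gibbs variational principle gives $cq\ip{a_t}y\ls\Ent_t+\log(e^{cq}+1)$. Taking the supremum over $y$, we obtain
\[
\|a_t\|_{Z_q(\mu)}\ls C(1+\Ent_t/q).
\]
By \eqref{eq:SL} and It\^o's formula, the drift of $\Ent_t$ equals $\frac12\int|A_t^{-1/2}(x-a_t)|^2d\mu_t(x)=n/2$. Thus $\Ent_t-nt/2$ is a local martingale, and Fatou's lemma gives $\E\Ent_t\ls nt/2$.
\end{proof}

The second lemma says that $A_t$ has few small eigenvalues at small times. It is a variant of the estimates in \cite{Eld,EL,BK}.

\begin{lemma}\label{lem:cov}
If $0\ls t\ls\tau\ls1/9$, then the expected number of eigenvalues of $A_t$ smaller than $1/4$ is at most $Cne^{-c/\tau}$.
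\end{lemma}

\begin{proof}
Let $p\gr1$ be an integer. For a symmetric matrix $T$, the second derivative of $A\mapsto\tr A^{-p}$ in the direction $A^{1/2}TA^{1/2}$ equals
\[
p\sum_{l=0}^p\tr\big(A^{-l}TA^{-(p-l)}T\big)\ls p(p+1)\tr(A^{-p}T^2).
\]
The inequality follows by diagonalizing $A$ and applying the weighted arithmetic-geometric mean inequality. By \eqref{eq:SL} and \eqref{eq:letwin}, the drift of $\tr A_t^{-p}$ is at most $(p+4p(p+1))\tr A_t^{-p}\ls9p^2\tr A_t^{-p}$. So $e^{-9p^2t}\tr A_t^{-p}$ is a nonnegative local supermartingale. In particular, $A_t^{-1}$ is almost surely bounded on bounded time intervals, which rules out explosion. Moreover,
\[
\E\tr A_t^{-p}\ls ne^{9p^2t}.
\]
For $p=\lfloor1/(9\tau)\rfloor$, the expectation in the lemma is at most $4^{-p}ne^{9p^2t}\ls n(e/4)^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $h$ be the support function of $Z_q(\mu)^\circ\cap\varepsilon B_2^n$. It is a norm, and $h(x)\ls\min(\|x\|_{Z_q(\mu)},\varepsilon|x|)$. Fix $0<\tau\ls1/9$. Let $S_t$ be obtained from $A_t^{1/2}$ by raising all eigenvalues smaller than $1/2$ to $1/2$, and put $V_t=\int_0^tS_u\,dW_u$. By It\^o's isometry and Lemma~\ref{lem:cov},
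\[
\E|V_\tau-a_\tau|^2=\int_0^\tau\E\|S_t-A_t^{1/2}\|_{\HS}^2\,dt\ls C\tau ne^{-c/\tau}.
\]
The function $U(t,x)=\E h(x+\frac12\sqrt{\tau-t}\,G)$ is convex and $\varepsilon$-Lipschitz in $x$, and $\partial_tU=-\frac18\Delta U$. Hence the drift of $U(t,V_t)$ is $\frac12\tr\big((S_t^2-\frac14I)\nabla^2U\big)\gr0$, and so $U(0,0)\ls\E h(V_\tau)$. Combining this with Lemma~\ref{lem:ent}, we get
\[
\frac{\sqrt\tau}2\,\E h(G)\ls\E\|a_\tau\|_{Z_q(\mu)}+\varepsilon\,\E|V_\tau-a_\tau|\ls C\Big(1+\frac{n\tau}q\Big)+C\varepsilon\sqrt{\tau n}\,e^{-c'/\tau}.
\]
Choose $1/\tau=n/q+C_1\log(e+n\varepsilon^2)$, where $C_1=\max(9,1/c')$. Then $n\tau/q\ls1$ and $\varepsilon\sqrt n\,e^{-c'/\tau}\ls1$, so $\E h(G)\ls C/\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zq}]
Since $Z_q(\mu)^\circ\subseteq B_2^n$, the case $\varepsilon=1$ of Proposition~\ref{prop:local} is \eqref{eq:Zq}.

By duality, \eqref{eq:Rkq} is the assertion that $c_k(Z_q(\mu)^\circ)\ls CR_{k,q}$. The bound $c_k(Z_q(\mu)^\circ)\ls1$ is clear. For a large constant $D$, put $u=D\big(n/q+\log(e+n/k)\big)\gr D$ and $\varepsilon=\sqrt{u/k}$. Then
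\[
\frac nq+\log(e+n\varepsilon^2)\ls\frac nq+\log\Big(e+\frac nk\Big)+\log u=\frac uD+\log u.
\]
If $D$ is large enough, Proposition~\ref{prop:local} gives $\ell^*(Z_q(\mu)^\circ\cap\varepsilon B_2^n)\ls\kappa\sqrt u=\kappa\varepsilon\sqrt k$. Now \eqref{eq:lowM} yields \eqref{eq:Rkq}.

Finally, let $\mu$ be uniform on $[-\sqrt3,\sqrt3]^n$. By Khintchine's inequality, $h_{Z_q(\mu)}(y)\ls C\min(\|y\|_1,\sqrt q\,|y|)$. Therefore
\[
Z_q(\mu)^\circ\supseteq c\,(B_1^n+q^{-1/2}B_2^n).
\]
Since $M^*(B_1^n)\simeq\sqrt{\log(e+n)/n}$, the estimate \eqref{eq:Zq} is sharp. Garnaev and Gluskin \cite{GG} proved that $c_k(B_1^n)\simeq\min\big(1,\sqrt{\log(e+n/k)/k}\big)$ for $1\ls k<n$. Together with Lemma~\ref{lem:lower}, this gives $c_k(Z_q(\mu)^\circ)\gr cR_{k,q}$.
\end{proof}

\section{Final remarks}

\begin{remark}
The sum in Theorem~\ref{thm:proj} cannot be replaced by its largest dyadic block, nor by $(\sum_kv_k(K)^2)^{1/2}$. Consider $K=\prod_{j=0}^{N-1}2^{-j/2}B_2^{2^j}$ in dimension $n=2^N-1$. Then $\ell^*(K)\simeq N$. For each $i$, the body $K$ lies in a constant multiple of the ellipsoid with semi-axes $2^{-j/2+|i-j|/4}$ on the $j$-th block, which gives $v_{2^i}(K)\ls C2^{-i/2}$. So both sides of Theorem~\ref{thm:proj} are of order $\log n$.
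\end{remark}

\begin{remark}
Theorem~\ref{thm:main} comes close to Theorem~\ref{thm:Zq} without any use of \eqref{eq:letwin}. The slicing theorem \cite{KL} and the volume estimates of \cite[Section 6]{GM} give $v_k^-(Z_q(\mu))\gr c\sqrt{\min(q,k)}$. Inserting this in \eqref{eq:main}, we obtain
\[
M(Z_q(\mu))\ls C\Big(\frac1{\sqrt q}+\frac{\log^2(e+n)}{\sqrt n}\Big),
\]
which is of optimal order for $q\ls n/\log^4(e+n)$. From the same input, \eqref{eq:GM} yields only the rate $\sqrt{\log q}/\sqrt[4]q$.
\end{remark}

\begin{remark}
Two points remain open. Since $w_k\ls v_k$, the example in Section~\ref{sec:diam} shows that the power $\sqrt{n/k}$ in the second bound of Theorem~\ref{thm:diam} is necessary for $\sqrt n\ls k\ls n/4$. We do not know whether the logarithm in that bound can be removed. Also, our methods give no information on the best constant in \eqref{eq:BK} or \eqref{eq:Zq}.
\end{remark}

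\end{document}
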